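\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}\newcommand{\cK}{\mathcal K}
\newcommand{\fX}{\mathfrak X_\uparrow}\newcommand{\ep}{\epsilon}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}

\title{Disjoint optimizers by stationary comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dauvergne and Zhang proved that optimal collections of disjoint paths exist between all
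endpoints in the directed landscape, and that these collections and their lengths are the
scaling limits of their counterparts in Brownian last passage percolation. We give a short
derivation of this theorem from the convergence of single-path values. The main step is a
separation estimate in the prelimit, obtained by comparison with two stationary
environments. The derivation uses no Airy line ensemble, Gibbs resampling or geodesic
coalescence. The description of the extended Airy sheet by the Airy line ensemble is
recovered afterwards.
\end{abstract}

\section{Introduction}

\subsection{The extended landscape}

The directed landscape $\cL$ is the scaling limit of last passage percolation (LPP),
constructed in \cite{DOV}. It assigns a random real number $\cL(x,s;y,t)$ to each pair of
space-time points with $s<t$, and behaves like the negative of a distance. A continuous
path $\pi:[s,t]\to\R$ has length
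\[
\|\pi\|_\cL=\inf_{s=t_0<\dots<t_m=t}\ \sum_{j=1}^m\cL(\pi(t_{j-1}),t_{j-1};\pi(t_j),t_j).
\]
Write $\R^k_\le$ for the nondecreasing vectors in $\R^k$, and $\fX$ for the set of
$\bu=(\bx,s;\by,t)$ with $s<t$ and $\bx,\by\in\R^k_\le$ for some $k$. A \textbf{disjoint
$k$-tuple} for $\bu$ consists of paths $\pi_i$ from $(x_i,s)$ to $(y_i,t)$ with
$\pi_1<\dots<\pi_k$ on $(s,t)$. The \textbf{extended landscape} is
\begin{equation}\label{E:ext}
\cL(\bu)=\sup_\pi\sum_{i=1}^k\|\pi_i\|_\cL,
\end{equation}
with the supremum over these tuples. A tuple attaining it is a \textbf{disjoint
optimizer}. The \textbf{extended Airy sheet} is $\cS(\bx,\by)=\cL(\bx,0;\by,1)$, and its
version of scale $c$ is $c\,\cS(c^{-2}\bx,c^{-2}\by)$.

\subsection{Brownian LPP and the main theorem}

Let $B_j$, $j\in\Z$, be independent two-sided standard Brownian motions. A path from
$(a,\ell)$ to $(b,m)$ is a nonincreasing cadlag function
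$\sigma:[a,b]\to\{m,\dots,\ell\}$ with $\sigma(b)=m$. Its length is the sum over $j$ of
the increment of $B_j$ across $\{\sigma=j\}$. A tuple of paths is disjoint if
$\sigma_i<\sigma_{i+1}$ on the common interior of their domains. Let
$B[\,\cdot\to\cdot\,]$ be the largest total length of a disjoint tuple with given
endpoints. With $(\bx,s)_n=(s+2n^{-1/3}\bx,-\lfloor sn\rfloor)$, set
\begin{equation}\label{E:Ln}
\cL_n(\bu)=n^{1/6}B[(\bx,s)_n\to(\by,t)_n]-2k(t-s)n^{2/3}-2n^{1/3}\sum_{i=1}^k(y_i-x_i).
\end{equation}
The following result comprises Theorems 1.2 and 1.4--1.8 of Dauvergne and Zhang \cite{DZ}.

\begin{theorem}\label{T:main}
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $\cL$ is finite and continuous on $\fX$ and every $\bu\in\fX$ has a
disjoint optimizer. For fixed $\bu$, the optimizer is almost surely unique.
\item $\cL_n\to\cL$ in distribution, uniformly on compact subsets of $\fX$.
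\item Almost surely, for all $(\bx,s;\by,t)\in\fX$ and $r\in(s,t)$,
\begin{equation}\label{E:mc}
\cL(\bx,s;\by,t)=\max_{\bz\in\R^k_\le}\cL(\bx,s;\bz,r)+\cL(\bz,r;\by,t).
\end{equation}
For disjoint intervals $(s_j,t_j)$, the functions $\cL(\cdot,s_j;\cdot,t_j)$ are
independent extended Airy sheets of scale $(t_j-s_j)^{1/3}$. These two properties
determine the law of $\cL$ among continuous processes.
\item In any coupling where (ii) holds almost surely, the following is true with
probability one. Suppose that $\bu$ has a unique disjoint optimizer $\pi$, that
$\bu_n\to\bu$, and that $\sigma^n$ attains $\cL_n(\bu_n)$. Let $\iota_{n,i}$ be the
increasing affine map of $[s,t]$ onto the domain of $\sigma^n_i$. Then
$(\sigma^n_i\circ\iota_{n,i}+n\iota_{n,i})/(2n^{2/3})\to\pi_i$ uniformly.
\end{enumerate}
\end{theorem}

By (i), $\cL(\bu)=\sum_i\cL(x_i,s;y_i,t)$ exactly when the endpoints can be joined by
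disjoint geodesics. This is \cite[Corollary 1.11]{DZ}. In Section \ref{S:airy} we also
deduce Theorem 1.3 and Corollary 1.9 of \cite{DZ}, which relate $\cS$ to the Airy line
ensemble.

\subsection{Related work}

The proof in \cite{DZ} first builds the limit of $\cL_n$ from infinite paths across the
Airy line ensemble. It then develops a theory of optimizers for this limit, and finally
shows that they are disjoint. The last step rests on a multi-line extension of the
Radon--Nikodym bounds of \cite{CHH}, on geodesic coalescence, and on resampling.
Dauvergne and Syed \cite{DS} have since found a more direct construction of the extended
Airy sheet, but they refer to \cite{DZ} for the existence and uniqueness of optimizers.
Dauvergne and Pankratz \cite[Appendix A]{DP} strengthened the disjointness statement of
\cite{DZ} to all weak optimizers. That strengthening comes out of our proof as well
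(Proposition \ref{P:limit}).

We use no result of \cite{DZ}, but we keep several of its ideas. These are the path
exchanges of Lemmas \ref{L:quad} and \ref{L:diag}, the reduction to two paths by
interlacing, and the plan of beating a H\"older union bound with a two-line Brownian
estimate of exponent $3$. The Brownian estimate appears there for coincident endpoints.
Our contribution is to obtain it in the prelimit for all endpoints at once, which makes
the rest of the machinery unnecessary.

Local comparison with stationary LPP is due to Cator and Pimentel \cite{CP}. The use of
two stationary processes that are independent on opposite sides of a point comes from
the work of Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS} on bigeodesics. Multi-path
stationary profiles are studied in depth by Dauvergne and Vir\'ag \cite{DV2}. The exact
law in Lemma \ref{L:persist} is a special case of a theorem of FitzGerald and Warren
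\cite{FW}, and our uniqueness proof adapts an argument of Pimentel \cite{P}.

\subsection{Outline of the paper and of the proof}

Section \ref{S:lpp} collects the inputs and some elementary facts. Section \ref{S:tight}
shows that disjointness costs at most $C\tau^{1/4}$ over a time interval of length $\tau$.
It follows that prelimiting optimizers have H\"older-$5/8$ subsequential limits.

Section \ref{S:disjoint} shows that these limits are disjoint. Suppose two optimal paths
cross a given level in the same interval of length $\ep$. Then nothing is gained by moving
the right path further right, or the left path further left. Stationary comparison bounds
the two gains from below by \emph{independent} Brownian functionals. Each stays below
$\sqrt\ep$ with probability about $\ep^{3/2}$. Only $O(\ep^{-8/3})$ intervals and levels
need to be checked, and $8/3<3$.

Once the paths stay apart, the $k$-path problem is locally $k$ single-path problems.
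Theorem \ref{T:main} follows in Section \ref{S:limit}. Section \ref{S:airy} is not needed
for it.

\section{Last passage percolation across lines}\label{S:lpp}

\subsection{Quoted results}

The proof of Theorem \ref{T:main} uses the following four inputs. We write $p^k$ for $k$
copies of a point $p$.

\begin{enumerate}[label=(I\arabic*)]
\item \cite[Theorem 1.5]{DOV} Theorem \ref{T:main}(ii) holds for $k=1$.
\item \cite[Definition 1.4, Lemma 10.2, Corollary 10.7]{DOV} For $k=1$, the landscape is
continuous, satisfies \eqref{E:mc}, and is independent on disjoint time intervals. It has
the law of $c\,\cL(c^{-2}x,c^{-3}s;c^{-2}y,c^{-3}t)$ for $c>0$. The law of
$\cK=\cL+(x-y)^2/(t-s)$ is invariant under translations of the plane and under shears
$(x,s)\mapsto(x+cs,s)$. For each $R$ there is a random $C<\infty$ with
\begin{equation}\label{E:shape}
|\cK(x,s;y,t)|\le C(1+|x|+|y|)^{1/2}(t-s)^{1/4},\qquad x,y\in\R,\ -R\le s<t\le R.
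\end{equation}
\item \cite{OY}, \cite[Theorem 3.1]{DV1} For $N\ge k$, the value $B[(0,N)^k\to(b,1)^k]$
has the law of $\sqrt b\,(\mu_1+\dots+\mu_k)$, where $\mu_1\ge\mu_2\ge\cdots$ are the
eigenvalues of an $N\times N$ GUE matrix. For fixed $i$, each moment of
$N^{1/6}|\mu_i-2\sqrt N|$ is bounded in $N$.
\item \cite[Proposition 4.1]{DOV} Let $f_1$ (top) and $f_2$ (bottom) be continuous on
$[0,\infty)$ and vanish at $0$. Let $M$ be the running maximum of $D=f_2-f_1$. Replacing
$(f_1,f_2)$ by $(f_1+M,f_2-M)$ preserves all multi-path values from the bottom line to the
top line. Also, if $D$ is a Brownian motion with drift $\nu$, the law of $2M-D$ depends
only on $|\nu|$ \cite[Theorem 1]{RP}.
\end{enumerate}

\subsection{Coordinates}

Until Section \ref{S:airy} we number lines upwards and record paths by their jump times.
Given continuous lines $f_j$, a path from \textbf{level} $\ell$ to level $m>\ell$ is a
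sequence $\xi_\ell\le\dots\le\xi_m$. Its length is
$|\xi|=\sum_{j=\ell+1}^m f_j(\xi_j)-f_j(\xi_{j-1})$. Write $\xi\prec\xi'$ if
$\xi_j\le\xi'_{j-1}$ for all $\ell<j\le m$. A $k$-tuple is disjoint exactly when
$\xi^1\prec\dots\prec\xi^k$. Its length is the sum of the lengths of its paths.

Now take
\[
f_j(\xi)=n^{1/6}B_{-j}(2n^{-1/3}\xi)-2n^{1/3}\xi .
\]
These are independent Brownian motions of variance $2$ and drift $-2n^{1/3}$. Put
$\kappa=n^{-2/3}/2$. We represent a path by the function $\pi(j/n)=\xi_j-j\kappa$,
interpolated linearly and extended by constants. We subtract $n^{-1/3}$ from its length
for each line it crosses. From now on, $\cL_n(\bx,s;\by,t)$ is the largest length of a
disjoint tuple with $\pi(s)=\bx$ and $\pi(t)=\by$, or $-\infty$ if there is none. Times
are always rounded down to $n^{-1}\Z$.

This agrees with \eqref{E:Ln} up to changes of $O(n^{-2/3})$ in the arguments and
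$O(n^{-1/3})$ in the value, which do not affect (I1) or Theorem \ref{T:main}. The new
version satisfies \eqref{E:mc} exactly, because all constraints involve consecutive
levels. Note also that $\pi\prec\pi'$ now reads $\pi(r+1/n)+\kappa\le\pi'(r)$. Hence paths
that converge uniformly to strictly ordered continuous functions on a closed interval are
disjoint for large $n$.

\subsection{Basic properties}

Coordinatewise minima and maxima of paths are paths. Since length is a sum of functions of
single coordinates,
\begin{equation}\label{E:modular}
|\pi\wedge\sigma|+|\pi\vee\sigma|=|\pi|+|\sigma|.
\end{equation}
The minimum and maximum of two disjoint $k$-tuples are again disjoint. Also,
$\pi'\le\pi\prec\sigma\le\sigma'$ implies $\pi'\prec\sigma'$. Applying \eqref{E:modular}
to two optimizers gives the usual quadrangle inequality.

\begin{lemma}\label{L:quad}
With the two times fixed,
$\cL_n(\bx;\by)+\cL_n(\bx';\by')\le
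\cL_n(\bx\wedge\bx';\by\wedge\by')+\cL_n(\bx\vee\bx';\by\vee\by')$.
\end{lemma}

\begin{lemma}\label{L:diag}
Let $p_i=(x_i,s)$ and $q_i=(y_i,t)$. If the terms on the right are finite, then
\[
\cL_n(\bx,s;\by,t)\ge\sum_{i=1}^k\big(\cL_n(p_i^k;q_i^k)-(k-1)\cL_n(p_i;q_i)\big).
\]
\end{lemma}

\begin{proof}
Take optimizers $\sigma^i$ from $p_i^k$ to $q_i^k$, and sort them coordinatewise by
repeatedly replacing a pair with its minimum and maximum. This preserves the endpoints and
the total length, so we get optimizers $\sigma^1\le\dots\le\sigma^k$. As
$\sigma^i_i\prec\sigma^i_{i+1}\le\sigma^{i+1}_{i+1}$, the paths $\sigma_i^i$ form a
disjoint tuple. The length of $\sigma^i_i$ is at least the $i$th summand.
\end{proof}

\begin{lemma}\label{L:interlace}
Let $\pi$ be a disjoint $k$-tuple whose length is within $\eta$ of optimal. There is a
disjoint $(k-1)$-tuple $\sigma$ with the endpoints of $\pi_1,\dots,\pi_{k-1}$ whose length
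is within $2\eta$ of optimal, and such that $\pi_i\le\sigma_i\le\pi_{i+1}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be an optimizer for those endpoints. Set $\beta_i=\alpha_i\vee\pi_i$ and
$\sigma_i=\beta_i\wedge\pi_{i+1}$. The tuples
\[
(\alpha_1\wedge\pi_1,\dots,\alpha_{k-1}\wedge\pi_{k-1},\pi_k),\qquad
(\pi_1,\beta_1\vee\pi_2,\dots,\beta_{k-1}\vee\pi_k)
\]
are disjoint and have the endpoints of $\pi$. So each has length at most $|\pi|+\eta$. By
\eqref{E:modular}, $|\beta|\ge|\alpha|-\eta$ and $|\sigma|\ge|\beta|-\eta$.
\end{proof}

\begin{lemma}\label{L:permute}
Consider a finite stack of independent Brownian lines with equal variances and arbitrary
drifts. Permuting the drifts does not change the joint law of the two-path values from the
bottom level to the top level.
\end{lemma}

\begin{proof}
By metric composition and independence it suffices to treat two lines. By translation we
may restrict to endpoints in $[0,\infty)$. By (I4), the values are then a function of
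$f_1+f_2$ and $2M-D$. These two processes are independent, and both of their laws are
symmetric in the drifts.
\end{proof}

\section{Tightness}\label{S:tight}

\subsection{The cost of disjointness}

Fix $k,R\in\N$. Let $C_n(k,R)$ be the least $C\ge0$ such that
\[
\cL_n(p^k;q^k)\ge-k\frac{(x-y)^2}{t-s}-C(t-s)^{1/4}
\]
for all $p=(x,s)$ and $q=(y,t)$ in $[-R,R]^2$ with $s,t\in n^{-1}\Z$ and
$t-s\ge n^{-1/10}$.

\begin{lemma}\label{L:chain}
The variables $C_n(k,R)$ are tight as $n\to\infty$.
\end{lemma}

\begin{proof}
We use chaining. Suppose the segment from $p$ to $q$ has duration $\tau\in[k/n,8R]$ and
slope $v=(y-x)/\tau$ with $|v|\le n^{1/9}$. Put $e=2vn^{-1/3}$. By (I3),
\[
\cL_n(p^k;q^k)=-k\tau n^{2/3}(\sqrt{1+e}-1)^2+\tau^{1/3}\sqrt{1+e}\;\chi,
\]
where the moments of $\chi$ are bounded uniformly. The first term is $-k\tau v^2+O(\tau)$.
So $J(p,q)=\cL_n(p^k;q^k)+k\tau v^2$ satisfies $\E|J|^{48}=O(\tau^{16})$.

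Call $\tau\in[n^{-9/10},R]$ a scale if $n\tau$ is a power of $2$. A link at scale $\tau$
is a segment between points of $(\tau\Z)^2\cap[-2R,2R]^2$ with duration in $[\tau,8\tau]$
and $|v|\le n^{1/9}$. There are $O(\tau^{-3})$ such links. Hence the sum of
$(|J|/\tau^{1/4})^{48}$ over all scales and links has expectation $O(\sum\tau)=O(1)$. This
gives tight variables $C_n'$ with $|J|\le C_n'\tau^{1/4}$ on every link at every scale
$\tau$.

Now take $p,q$ as in the definition of $C_n$, with slope $v$. For each scale
$\tau\le(t-s)/4$, let $p_\tau$ and $q_\tau$ be points of $(\tau\Z)^2$ within horizontal
distance $\tau/2$ of the segment $pq$, with times in $[s+\tau,s+2\tau)$ and
$(t-2\tau,t-\tau]$ respectively. Go from $p$ through the $p_\tau$ in order of increasing
scale, then through the $q_\tau$ in order of decreasing scale, and end at $q$. The steps
have durations $\tau_j$ and slopes $v_j$ with $|v_j-v|\le2$. Therefore
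\[
\sum_j\tau_jv_j^2=(t-s)v^2+\sum_j\tau_j(v_j-v)^2\le(t-s)(v^2+4).
\]
For large $n$, all steps but the first and last are links, with at most three at each
scale. Their terms $|J|$ sum to $O(C_n'(t-s)^{1/4})$.

The first and last steps cross at least $k$ lines and have duration $O(n^{-9/10})$. On
these steps, let each of the $k$ paths run along a single line. With probability tending
to one, every increment over an interval of length $O(n^{-9/10})$ of the $O(n)$ relevant
lines $B_j$, in the relevant bounded range, is at most $n^{-2/5}$ in absolute value. The
value of each of these two steps is then at least
$-O(n^{1/6-2/5}+n^{2/3-9/10})\ge-O((t-s)^{1/4})$. Adding the steps by metric composition
proves the lemma.
\end{proof}

\subsection{Limits of paths}

This subsection is deterministic. We fix a realization and a sequence of values of $n$,
and consider two hypotheses.
\begin{enumerate}[label=(H\arabic*)]
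\item $\cL_n\to\cL$ uniformly on compact sets for $k=1$, and \eqref{E:shape} holds.
\item $\limsup_nC_n(k,R)<\infty$ for all $k,R\in\N$.
\end{enumerate}
The next lemma is a variant of the compactness argument in \cite[Section 13]{DOV}.

\begin{lemma}\label{L:compact}
Assume (H1). Let $\pi^n$ be paths whose endpoints converge to $(x,s)$ and $(y,t)$, with
$s<t$, and whose lengths are bounded below. Then a subsequence converges uniformly to a
continuous path $\pi$, and along it $\limsup|\pi^n|\le\|\pi\|_\cL$.
\end{lemma}

\begin{proof}
Extend $\cL$ to equal times by setting $\cL(z,r;z,r)=0$ and $\cL(z,r;z',r)=-\infty$ for
$z\ne z'$. Then $\limsup\cL_n(p_n;q_n)\le\cL(p;q)$ whenever $p_n\to p$ and $q_n\to q$ are
in the correct time order. Indeed, if $p=(z,r)$ and $q=(z',r)$, put $q'=(z',r+\delta)$.
Then
\[
\cL_n(p_n;q_n)\le\cL_n(p_n;q')-\cL_n(q_n;q')\to\cL(p;q')-\cL(q;q')
\le-(z-z')^2/\delta+C\delta^{1/4},
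\]
and we let $\delta\to0$.

Suppose that $\pi^n$ leaves $[-M,M]$ for infinitely many $n$, where $M>|x|,|y|$. Then it
crosses $M$ or $-M$ rightwards while running along some line. Cut it there and count that
line in both pieces, which changes the total length by $n^{-1/3}$. We get
\[
\liminf|\pi^n|\le\sup_{r\in[s,t],\,\pm}\ \cL(x,s;\pm M,r)+\cL(\pm M,r;y,t).
\]
By \eqref{E:shape} this is impossible for large $M$, so the paths are bounded.

If they were not equicontinuous, then along a subsequence we would have times
$r_n\le r_n'$ with a common limit, such that $\pi^n(r_n)$ and $\pi^n(r_n')$ have different
limits. Cutting at these times gives $|\pi^n|\to-\infty$, a contradiction. So a
subsequence converges. Cutting along an arbitrary partition gives the bound on the length.
\end{proof}

Now assume (H1) and (H2). Lemma \ref{L:diag} and \eqref{E:shape} show that if
$\bu_n\to\bu$ and all coordinates of $\bu$ lie in $[-R,R]$, then
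\begin{equation}\label{E:cost}
\liminf_n\cL_n(\bu_n)\ge\sum_{i=1}^k\cL(x_i,s;y_i,t)-C(t-s)^{1/4}.
\end{equation}
Here and below, $C$ may change from line to line but depends only on $k$, $R$ and the
realization.

Call a sequence, or subsequence, of disjoint tuples $\pi^n$ \textbf{near-optimal} if their
endpoints $\bu_n$ converge in $\fX$ and $\cL_n(\bu_n)-|\pi^n|\to0$. A \textbf{limit tuple}
is a uniform limit of a near-optimal sequence. By metric composition, both notions are
preserved by restriction to a subinterval.

\begin{lemma}\label{L:holder}
Assume (H1) and (H2). Every near-optimal sequence has a subsequence converging to a limit
tuple $\pi$. If the endpoints of $\pi$ lie in $[-R,R]^2$, then each $\pi_i$ stays within
$C(t-s)^{5/8}$ of the chord joining its endpoints. Each $\pi_i$ is H\"older-$5/8$.
\end{lemma}

\begin{proof}
Bound the length of every path except $\pi_i^n$ by its single-path value. Then
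\eqref{E:cost} gives $\liminf|\pi_i^n|\ge\cL(x_i,s;y_i,t)-C(t-s)^{1/4}$. So Lemma
\ref{L:compact} applies, and for $r\in(s,t)$,
\[
\cL(x_i,s;\pi_i(r),r)+\cL(\pi_i(r),r;y_i,t)\ge\cL(x_i,s;y_i,t)-C(t-s)^{1/4}.
\]
Let $d$ be the distance from $\pi_i(r)$ to the chord at time $r$. By \eqref{E:shape},
\[
\frac{4d^2}{t-s}\le\frac{(t-s)d^2}{(r-s)(t-r)}\le C(1+d)^{1/2}(t-s)^{1/4},
\]
so $d\le C(t-s)^{5/8}$. Now enlarge $R$ to contain the range of $\pi$, and apply this bound
at the midpoints of subintervals. The modulus of continuity $\omega$ of $\pi_i$ then
satisfies $\omega(\delta)\le\omega(2\delta)/2+C\delta^{5/8}$ for $\delta\le(t-s)/3$.
Iterating gives $\omega(\delta)=O(\delta^{5/8})$.
\end{proof}

\section{Disjointness of optimizers}\label{S:disjoint}

\subsection{Stationary profiles}

For a pair of functions $X=(X_1,X_2)$ and $\bz\in\R^2_\le$, define
\[
H_X(\bz)=X_1(z_1)+X_1(z_2)+\max_{z_1\le w\le z_2}(X_2-X_1)(w).
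\]
Up to a constant, this is the best length of two disjoint paths that arrive from the left
on a top line $X_1$ and a second line $X_2$, and end on the top line at $\bz$. A
\textbf{$\nu$-profile} is a random function that has the law of $H_X$ up to an additive
constant, where $X_1,X_2$ are independent two-sided Brownian motions of variance $2$ and
drift $\nu$.

Fix times $s<r$ and write $S(\bx,\bz)=\cL_n(\bx,s;\bz,r)$.

\begin{lemma}\label{L:profiles}
Let $0<\lambda<n^{1/3}$. Using the lines between times $s$ and $r$ and independent extra
randomness, one can define functions $h^+,h^-$ on $\R^2_\le$ with these properties.
\begin{enumerate}[label=(\alph*)]
\item $h^\pm$ is a $(\pm\lambda)$-profile.
\item On each compact set, each of $h^\pm$ has the form
$\bz\mapsto\max_\bv G(\bv)+S(\bv,\bz)$ for some random function $G$.
\item For each $a$, the increments of $h^+$ on $\{z_2\le a\}$ are independent of the
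increments of $h^-$ on $\{z_1\ge a\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the coordinate $\xi$, which on each level is a translate of position.

First consider any finite stack of Brownian lines whose top two lines $X_1,X_2$ share a
drift that exceeds all other drifts by at least $\delta>0$. Take an optimizer from
$(-T,-T)$ on the bottom level to a point $\bz$ on the top level, with $\bz$ in a fixed
compact set. Let $w$ be the point where the second path reaches the line $X_2$. Modify the
pair so that the first path runs along $X_1$ throughout and the second reaches $X_2$ at
$-T$. The pair stays disjoint, and by the law of large numbers it gains at least
$\delta(w+T)-o(T)$, uniformly in $\bz$. So almost surely $w\le-T/2$ for all large $T$. The
two paths are then on $X_1$ and $X_2$ just after $-T/2$. Hence the two-path value equals
$H_X(\bz)$ plus a constant not depending on $\bz$.

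Our lines have drift $-2n^{1/3}<-\lambda$. Beneath them place two new independent lines of
drift $-\lambda$, and beneath these two more of drift $\lambda$. Let $h_T^-(\bz)$ be the
two-path value to $\bz$ on the top level from $(-T,-T)$ just beneath the first new pair.
Define $h^+_T(\bz)$ in the same way, starting beneath the second new pair. In either
stack, Lemma \ref{L:permute} lets us move the two largest drifts to the top. So almost
surely, on each compact set, the increments of $h_T^\pm$ are the same for all large
integers $T$, and they are those of a $(\pm\lambda)$-profile. Call it $h^\pm$. This gives
(a), and (b) is metric composition at time $s$.

For (c), consider the block consisting of all lines except the bottom two. The pair
$(h^+,h^-)$ is a function of the bottom two lines and of the two-path values across the
block. So its joint law is unchanged if we move the two drifts $-\lambda$ to the top of
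the block. After this move, $h^-$ is $H_X$ for the top two lines, up to a constant. Its
increments on $\{z_1\ge a\}$ use only increments of the lines to the right of $a$. But a
path ending to the left of $a$ sees only increments to the left of $a$, so these determine
$h^+_T$ on $\{z_2\le a\}$.
\end{proof}

The next lemma says that a steep profile controls the increments of $S(\bx,\cdot)$ for all
bounded $\bx$ at once. Its hypotheses involve $S$ only through single-path values.

\begin{lemma}\label{L:compare}
Let $h(\bz)=\max_\bv G(\bv)+S(\bv,\bz)$, and suppose that the values of $h$ and $S$ below
are finite. For $\bx\in[-R,R]^2_\le$, the inequality
\begin{equation}\label{E:compare}
S(\bx,\bz)-S(\bx,\bz')\ge h(\bz)-h(\bz')
\end{equation}
holds in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\bz\ge\bz'$ and $h(z_1,z_2+1)-h(\bz)<S(-R,z_2+1)-S(-R,z_2)$.
\item $\bz\le\bz'$ and $h(z_1-1,z_2)-h(\bz)<S(R,z_1-1)-S(R,z_1)$.
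\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i). Case (ii) follows by exchanging left and right. Let $\bv$ attain $h(\bz)$,
and let $(\pi_1,\pi_2)$ be an optimizer from $\bv$ to $\bz$. Let $\gamma$ be a geodesic
from $-R$ to $z_2+1$. If $v_2\ge-R$, then $(\pi_1,\pi_2\vee\gamma)$ is a disjoint pair
from $\bv$ to $(z_1,z_2+1)$, and $\pi_2\wedge\gamma$ goes from $-R$ to $z_2$. By
\eqref{E:modular},
\[
h(z_1,z_2+1)+S(-R,z_2)\ge h(\bz)+S(-R,z_2+1),
\]
contrary to the hypothesis. So $\bv\le\bx$, and Lemma \ref{L:quad} gives
\[
S(\bx,\bz)-S(\bx,\bz')\ge S(\bv,\bz)-S(\bv,\bz')\ge h(\bz)-h(\bz').\qedhere
\]
\end{proof}

\subsection{Two paths}

\begin{lemma}\label{L:persist}
Let $Y_1,Y_2$ be independent Brownian motions from $0$ with variance $4$ and drift
$-2\lambda$, where $\lambda\ge1$. Set $L(z)=Y_1(z)+\max_{0\le w\le z}(Y_2-Y_1)(w)$. There
is an absolute constant $c$ such that for all $\theta>0$,
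\[
\p\Big(\max_{[0,1]}L\le\theta\Big)\le(\lambda\theta)^3+ce^{-\lambda^2/c}.
\]
\end{lemma}

\begin{proof}
The process $L(z)+2\lambda z$ is the same functional of driftless Brownian motions. So
Gaussian tail bounds give $\p(\sup_{[1,\infty)}L>0)\le ce^{-\lambda^2/c}$. It remains to
bound $\p(\sup_{[0,\infty)}L\le\theta)$. By scaling, we may take variance $1$ and drift
$-1/2$, and replace $\theta$ by $b=\lambda\theta$.

Let $p=b-Y_2$ and $q=b-L$. Then $q\le p$, and the running maximum in $L$ grows only when
$p=q$. Define
\[
\phi(p,q)=(1-e^{-q})(1+e^{-p})-(p+q)e^{-p}+(p-q)e^{-p-q}.
\]
Direct differentiation gives
\[
\phi_{pp}+\phi_p+\phi_{qq}+\phi_q=0,\qquad \phi_q(p,p)=0,\qquad\phi(p,0)=0.
\]
On $\{0\le q\le p\}$, the function $\phi$ is bounded and tends to $1$ as $q\to\infty$. By
It\^o's formula, $\phi(p,q)$ stopped when $q$ hits $0$ is a bounded martingale. Since
$L(z)\to-\infty$, we obtain
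\[
\p(\sup L<b)=\phi(b,b)=1-e^{-2b}-2be^{-b}.
\]
This expression is continuous in $b$ and vanishes at $0$. Its derivative is
$2e^{-b}(e^{-b}-1+b)\le b^2$, so it is at most $b^3/3$.
\end{proof}

Fix $R\in\N$ and $-R\le s<t\le R$. Let $\ep>0$ be small and put $\lambda=\log(1/\ep)$. For
$r\in[s+1/R,t-1/R]$ and $|a|\le R$, let $\mathsf{Close}_n(r,a)$ be the following event:
for some $\bx,\by\in[-R,R]^2_\le$, the function
\[
F(\bz)=\cL_n(\bx,s;\bz,r)+\cL_n(\bz,r;\by,t)
\]
comes within $\sqrt\ep$ of its maximum at some $\bz^*\in[a,a+\ep]^2_\le$. Let
$\mathsf{Tame}_n$ be the event that $|\cL_n(x,s';y,t')|\le\lambda/4$ whenever
$|x|,|y|\le R+3$, $|s'|,|t'|\le R$ and $t'-s'\ge1/R$.

\begin{prop}\label{P:key}
There is an absolute constant $c$ such that for small $\ep$, and all $n$ large enough
given $\ep$ and $R$,
\[
\p(\mathsf{Close}_n(r,a)\cap\mathsf{Tame}_n)\le c\,\ep^3\lambda^{12}.
\]
\end{prop}

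\begin{proof}
Take $h^\pm$ from Lemma \ref{L:profiles}. Rotating the environment by $180$ degrees
preserves its law, and turns $\cL_n(\bz,r;\by,t)$ into a value from $(-\by,-t)$ to
$(-\bz,-r)$, where $-\bz=(-z_2,-z_1)$. Apply Lemma \ref{L:profiles} to the rotated lines,
with fresh extra randomness, to get $\tilde h^\pm$. Set
\[
g^\pm(\bz)=\tilde h^\mp(-\bz),\qquad F^\pm=h^\pm+g^\pm.
\]
The pair $(g^+,g^-)$ is independent of $(h^+,h^-)$ and also has properties (a) and (c). So
the increments of $F^+$ on $\{z_2\le a\}$ are independent of those of $F^-$ on
$\{z_1\ge a\}$.

Subtract from each of the four profiles its linear part $\pm\lambda(z_1+z_2)$. Let
$\mathsf{Reg}$ be the event that all four remainders have oscillation less than
$\lambda/2$ on $[a-3,a+3]^2_\le$, and less than $\lambda\sqrt\ep/4$ on $[a,a+\ep]^2_\le$.
By Gaussian tail bounds, $\p(\mathsf{Reg}^c)\le ce^{-\lambda^2/c}$.

Suppose that $\mathsf{Close}_n(r,a)$, $\mathsf{Tame}_n$ and $\mathsf{Reg}$ all occur. Put
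$b=a+\ep$, and consider $\bz=(b,b+z)$ for $z\in[0,1]$. Then $\bz\ge\bz^*$. Lemma
\ref{L:compare}(i) applies to $h^-$ at $\bz$, since the left side of its hypothesis is
below $-\lambda/2$ and the right side is at least $-\lambda/2$. For the same reason, Lemma
\ref{L:compare}(ii) applies to $\tilde h^+$ at $-\bz$. Adding the two conclusions gives
\[
F^-(\bz)-F^-(\bz^*)\le F(\bz)-F(\bz^*)\le\sqrt\ep.
\]
On $\mathsf{Reg}$ we also have $|F^-(\bz^*)-F^-(b,b)|\le\lambda\sqrt\ep/2+4\lambda\ep$.
Thus, for small $\ep$, the first of the events
\begin{align*}
E^-&=\Big\{\max_{0\le z\le1}F^-(b,b+z)-F^-(b,b)\le\lambda\sqrt\ep\Big\},\\
E^+&=\Big\{\max_{0\le z\le1}F^+(a-z,a)-F^+(a,a)\le\lambda\sqrt\ep\Big\}
\end{align*}
occurs. The same argument with $\bz=(a-z,a)\le\bz^*$ shows that $E^+$ occurs. These two
events are independent, and by reflection they have the same probability.

Up to a constant, $F^-$ has the law of $H_X+H_{X'}$, for four independent Brownian motions
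of variance $2$ and drift $-\lambda$. We have $H_X+H_{X'}\ge H_{X+X'}$, with equality on
the diagonal. The process $z\mapsto H_{X+X'}(b,b+z)-H_{X+X'}(b,b)$ has the law of $L$ in
Lemma \ref{L:persist}. So $\p(E^\pm)\le\lambda^6\ep^{3/2}+ce^{-\lambda^2/c}$. Since
$e^{-\lambda^2/c}$ decays faster than any power of $\ep$, the bound
$\p(E^-)\p(E^+)+\p(\mathsf{Reg}^c)$ has the required size.
\end{proof}

Let $\mathsf{Bad}_n(R,s,t,\ep)$ be the union of the events $\mathsf{Close}_n(r,a)$ over
all $r\in\ep^{5/3}\Z$ and $a\in(\ep/2)\Z$ in the allowed ranges. There are
$O(\ep^{-8/3})$ of them. By (I1), $\limsup_n\p(\mathsf{Tame}_n^c)\to0$ as $\ep\to0$.
Therefore
\begin{equation}\label{E:bad}
\lim_{\ep\to0}\limsup_{n\to\infty}\p(\mathsf{Bad}_n(R,s,t,\ep))=0.
\end{equation}
This leads to our last hypothesis.
\begin{enumerate}[label=(H\arabic*),start=3]
\item For all $R\in\N$ and rational $s<t$ in $[-R,R]$, there are arbitrarily small $\ep$
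such that $\mathsf{Bad}_n(R,s,t,\ep)$ fails for all large $n$.
\end{enumerate}

\subsection{Any number of paths}

\begin{prop}\label{P:disjoint}
Under (H1)--(H3), every limit tuple is disjoint.
\end{prop}

\begin{proof}
Let $\pi$ be the limit of a near-optimal sequence $\pi^n$. Suppose that
$\pi_i(r_0)=\pi_{i+1}(r_0)$ at an interior time $r_0$.

First let $k=2$. Restrict to a rational interval $[s,t]$ with $r_0$ in its interior, and
take $R$ large. For small $\ep$, choose $r\in\ep^{5/3}\Z$ within $\ep^{5/3}$ of $r_0$. By
Lemma \ref{L:holder}, $\pi(r)$ differs from $\pi(r_0)$ by $O(\ep^{25/24})=o(\ep)$. So both
coordinates of $\pi(r)$ lie in $(a,a+\ep)$ for some $a\in(\ep/2)\Z$. By near-optimality,
$\pi^n(r)$ comes within $o(1)$ of maximizing $F$ for $\bx=\pi^n(s)$ and $\by=\pi^n(t)$.
Thus for every small $\ep$, the event $\mathsf{Bad}_n(R,s,t,\ep)$ holds infinitely often.
This contradicts (H3).

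Now let $k\ge3$, and assume the result for fewer paths. Lemmas \ref{L:interlace} and
\ref{L:holder} give a limit $(k-1)$-tuple $\sigma$ that interlaces $\pi$, and $\sigma$ is
disjoint by induction. So $\pi_j\le\sigma_j<\sigma_{j+1}\le\pi_{j+2}$ at interior times.
In particular, the neighbours $\pi_{i-1}$ and $\pi_{i+2}$, where they exist, avoid the
meeting point at time $r_0$.

On $I=[r_0-\delta,r_0+\delta]$, let $\alpha^n$ be a two-path optimizer with the same
endpoints as $(\pi^n_i,\pi^n_{i+1})|_I$. By Lemma \ref{L:holder}, a subsequence converges
to a pair lying within $C\delta^{5/8}$ of its chords. For small $\delta$, this pair lies
strictly between the two neighbours on $I$. So for large $n$ in the subsequence, we can
substitute $\alpha^n$ into $\pi^n$ and keep the tuple disjoint. The gain must tend to
zero, as $\pi^n$ is near-optimal. Hence $(\pi^n_i,\pi^n_{i+1})|_I$ is itself near-optimal,
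which contradicts the case $k=2$.
\end{proof}

\section{The scaling limit of multi-point Brownian LPP}\label{S:limit}

\begin{prop}\label{P:limit}
Under (H1)--(H3), every $\bu\in\fX$ has a disjoint optimizer, $\cL(\bu)$ is finite, and
$\cL_n(\bu_n)\to\cL(\bu)$ whenever $\bu_n\to\bu$. Moreover, \eqref{E:mc} holds, and every
maximizer $\bz$ in \eqref{E:mc} has distinct coordinates.
\end{prop}

\begin{proof}
Take optimizers for $\cL_n(\bu_n)$. Pass to a subsequence along which these values tend to
their upper limit and the optimizers converge to a limit tuple $\pi$. This tuple is
disjoint by Proposition \ref{P:disjoint}. By Lemma \ref{L:compact},
\begin{equation}\label{E:upper}
\limsup_n\cL_n(\bu_n)\le\sum_i\|\pi_i\|_\cL\le\cL(\bu).
\end{equation}

Conversely, let $\sigma$ be any disjoint tuple for $\bu$, and let $\delta>0$ be small.
Partition $[s+\delta,t-\delta]$ with mesh $\rho$. On each piece, join the values of each
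$\sigma_i$ at the two ends by an $\cL_n$-geodesic. By Lemma \ref{L:holder}, all
subsequential limits of these geodesics lie within $C\rho^{5/8}$ of their chords. So for
small $\rho$ they are strictly ordered, and the geodesics are disjoint for large $n$. On
each piece, the $k$-path value is therefore the sum of the $k$ single-path values. Use
\eqref{E:cost} on $[s,s+\delta]$ and $[t-\delta,t]$. By metric composition and the
definition of length,
\[
\liminf_n\cL_n(\bu_n)\ge\sum_i\|\sigma_i\|_\cL-2C\delta^{1/4}.
\]
Let $\delta\to0$ and take the supremum over $\sigma$. This proves the convergence, and
shows that $\pi$ in \eqref{E:upper} is a disjoint optimizer. The limit is finite by
\eqref{E:cost} and the bound $\cL(\bu)\le\sum_i\cL(x_i,s;y_i,t)$.

The inequality $\ge$ in \eqref{E:mc} passes to the limit from $\cL_n$. Cutting a disjoint
optimizer at time $r$ gives equality. Finally, let $\bz$ be a maximizer. Concatenating
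$\cL_n$-optimizers to and from $(\bz,r)$ gives a near-optimal sequence. Its subsequential
limits pass through $(\bz,r)$ and are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
\textbf{Existence and convergence.}
Consider the single-path values of $\cL_n$, the variables $C_n(k,R)$, and the indicators
of $\mathsf{Bad}_n(R,s,t,\ep)$ with $s,t,\ep$ rational. By (I1) and Lemma \ref{L:chain},
every subsequence has a further subsequence along which these converge jointly in law. By
Skorokhod's theorem, we can couple the environments so that they converge almost surely.
Then (H1) and (H2) hold almost surely. So does (H3), by \eqref{E:bad} and Fatou's lemma
applied to the limiting indicators.

Proposition \ref{P:limit} now gives existence of optimizers and \eqref{E:mc}. Since
$\cL_n(\bu_n)\to\cL(\bu)$ for all $\bu_n\to\bu$, the limit is continuous and the
convergence is uniform on compact sets. Each value \eqref{E:ext} is a supremum of a Borel
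function over a Borel set of tuples, so it is a universally measurable function of the
single-path landscape. The law of the limit therefore does not depend on the subsequence.
This proves (ii), and (i) apart from uniqueness.

\textbf{Characterization.}
The definition \eqref{E:ext} uses only the landscape between times $s$ and $t$, and it
commutes with translation and rescaling. So (I2) gives the independent sheet marginals in
(iii). Given finitely many points of $\fX$, repeated use of \eqref{E:mc} expresses their
values through the independent sheets between consecutive times. This determines all
finite-dimensional distributions.

\textbf{Uniqueness.}
Fix $\bu$ and $r\in(s,t)$. For $c\in\R$, let
\[
F_c(\bz)=\cL(\bx,s;\bz,r)+\cL(\bz,r;\by,t)+c\sum_iz_i .
\]
Its maximum is attained, by \eqref{E:shape} and continuity. Lemma \ref{L:quad} passes to
the limit. So if $\bz\ne\bz'$ are both maximizers, then so are $\bz\wedge\bz'$ and
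$\bz\vee\bz'$. These have different coordinate sums, so the convex function
$c\mapsto\max F_c$ is not differentiable at $c$. This can happen for only countably many
$c$. By Fubini's theorem, there is a deterministic $c$ for which $F_c$ almost surely has a
unique maximizer.

Shears preserve disjointness, and they change $\cL$ in law by a term that is additive
along paths. So the invariance in (I2) extends to $\cK(\bu)=\cL(\bu)+\|\bx-\by\|_2^2/(t-s)$.
Shearing the two independent halves separately, we see that the law of
$\cK(\bx,s;\bz,r)+\cK(\bz,r;\by,t)$ is invariant under $\bz\mapsto\bz+(d,\dots,d)$.
Completing the square shows that $F_c$ has the law of a translate of $F_0$ plus a
constant. Hence $F_0$ also has a unique maximizer almost surely. Every disjoint optimizer
passes through that maximizer at time $r$. Taking all rational $r$ completes the proof of
(i).

\textbf{Convergence of optimizers.}
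Work on the almost sure event where $\cL_n\to\cL$ uniformly on compact subsets of $\fX$,
\eqref{E:shape} and \eqref{E:mc} hold, and all maximizers in \eqref{E:mc} have distinct
coordinates. Let $\pi^n$ be $\sigma^n$ written in the coordinates of Section \ref{S:lpp}.
The total length of $\pi^n$ converges, and the lengths of its paths are bounded above, so
they are also bounded below. By Lemma \ref{L:compact}, every subsequence has a further
subsequence converging to some $\gamma$ with $\sum_i\|\gamma_i\|_\cL\ge\cL(\bu)$. For each
$r\in(s,t)$, the point $\pi^n(r)$ is a maximizer in the metric composition for $\cL_n$, up
to rounding of $r$. So $\gamma(r)$ is a maximizer in \eqref{E:mc}. Thus $\gamma$ is a
disjoint optimizer, and $\gamma=\pi$.

It remains to change the parametrization. If $\sigma^n_i(a)=-j$, then
$(\sigma_i^n(a)+na)/(2n^{2/3})$ lies between $\pi^n_i((j-1)/n)-\kappa$ and $\pi^n_i(j/n)$.
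In particular, $a-j/n=O(n^{-1/3})$. Since $\iota_{n,i}$ tends to the identity, (iv)
follows.
\end{proof}

\section{Last passage percolation across the Airy line ensemble}\label{S:airy}

Define $\cB=(\cB_1,\cB_2,\dots)$ by $\sum_{i\le k}\cB_i(y)=\cS(0^k,y^k)$, and number lines
downwards again. Following \cite{DZ}, a \textbf{parabolic path} from $x\ge0$ to $y$ is a
nonincreasing cadlag function $\pi:(-\infty,y]\to\N$ with $\pi(w)/(2w^2)\to x$ as
$w\to-\infty$. Let $|\pi|_w$ be the length across $\cB$ of $\pi|_{[w,y]}$, and put
$P_w(\pi,y')=\cB[(w,\pi(w))\to(y',1)]$. The length of $\pi$ is
\[
\|\pi\|_\cB=\cS(x,y)+\lim_{w\to-\infty}\big(|\pi|_w-P_w(\pi,y)\big),
\]
where the limit is monotone. Let $\cB[\bx\to\by]$ be the supremum of
$\sum_i\|\pi_i\|_\cB$ over disjoint tuples of parabolic paths from $x_i$ to $y_i$.

\begin{theorem}[{\cite[Theorem 1.3 and Corollary 1.9]{DZ}}]\label{T:airy}
The process $\cB$ is a parabolic Airy line ensemble. Almost surely,
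$\cS(\bx,\by)=\cB[\bx\to\by]$ for all $\bx,\by$ with $x_1\ge0$. Together with invariance
in law under common shifts of all coordinates, this determines the law of $\cS$.
\end{theorem}

Let $\cS^n=\cL_n(\cdot,0;\cdot,1)$, and define the $n$ lines $\cB^n$ from $\cS^n$ as
above. We quote three further facts.
\begin{enumerate}[label=(I\arabic*),start=5]
\item \cite{OY,CH} $\cB^n$ converges in law to the parabolic Airy line ensemble.
\item \cite[Proposition 4.1]{DOV} If $x_1\ge0$, then
$\cS^n(\bx,\by)=\cB^n[(\bx-n^{1/3}/2,n)\to(\by,1)]-kn^{2/3}$. We say that the paths in
this problem go from $\bx$ to $\by$ across $\cB^n$.
\item \cite[Lemma 7.1 and Section 8]{DOV} For fixed $x>0$ and $y$, the jump times of the
geodesic from $x$ to $y$ across $\cB^n$ are tight. Their subsequential limits are the jump
times of a parabolic path from $x$ to $y$. In the joint limit, the single-path values
$\cS(x,y)$ with $x\ge0$ are a function of $\cB$, and for all $x>0$ and $y,y'$,
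\[
\cS(x,y)-\cS(x,y')=\lim_{m\to\infty}\cB[(-\sqrt{m/(2x)},m)\to(y,1)]
-\cB[(-\sqrt{m/(2x)},m)\to(y',1)].
\]
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:airy}]
The first claim follows from (I5) and Theorem \ref{T:main}(ii). Shift invariance follows
from (I2). The last claim follows from the second, since $\cB[\bx\to\by]$ is a function of
$\cB$ and any compact set can be shifted into $\{x_1\ge0\}$.

For the second claim, use the coupling of Section \ref{S:limit}, enlarged so that the jump
times in (I7) converge for all rational $x>0$ and $y$. The rest of the proof is
deterministic. Write $\Delta(\bx,\by)=\sum_i\cS(x_i,y_i)-\cS(\bx,\by)$.

\textbf{Step 1: the lower bound.}
Let $\sigma^n$ be optimizers from $\bx$ to $\by$ across $\cB^n$. Each $\sigma^n_i$ has
length within $\Delta(\bx,\by)+o(1)$ of the single-path maximum. Fix a rational $x'>x_i$.
By \eqref{E:shape},
\[
\cS(x_i,y_i)+\cS(x',y')-\cS(x_i,y')-\cS(x',y_i)=2(x'-x_i)(y'-y_i)+O(\sqrt{y'})
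\]
as $y'\to\infty$. Choose a rational $y'>y_i$ for which this exceeds $\Delta(\bx,\by)$. For
large $n$, the path $\sigma_i^n$ cannot meet the geodesic from $x'$ to $y'$, since
exchanging their tails would contradict this choice. So it stays to the left of that
geodesic. Likewise, for rational $x'\in(0,x_i)$, it stays to the right of a geodesic from
$x'$ to a sufficiently negative rational $y'$.

Hence along a subsequence, the jump times of $\sigma^n$ converge in $[-\infty,\infty)$ to
those of a disjoint tuple $\sigma$ of parabolic paths from $\bx$ to $\by$. Replacing each
$\sigma^n_i$ after time $w$ by a geodesic gains at most $\Delta(\bx,\by)+o(1)$ in total.
If $w$ is not a jump time of $\sigma$, this bound passes to the limit and gives
$\sum_i(|\sigma_i|_w-P_w(\sigma_i,y_i))\ge-\Delta(\bx,\by)$. Therefore
$\cB[\bx\to\by]\ge\cS(\bx,\by)$.

\textbf{Step 2: an upper bound.}
As in \cite[Section 5.1]{DZ}, we move the right endpoints towards $-\infty$. Let $\pi$ be
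a disjoint tuple of parabolic paths from $\bx$ to $\by$. Take $\by'\le\by$ and
$\bx'=\bx+(\ep,\dots,\ep)$. Let $\sigma^n\to\sigma$ be as in Step 1 for the endpoints
$\bx',\by'$. For all sufficiently negative $w$ we have $\sigma_i(w)\ge\pi_i(w)$ for every
$i$. So for large $n$, each jump that $\pi_i$ makes after time $w$ is also made by
$\sigma_i^n$ after time $w$. For each such jump, give the later of the two times to
$\sigma_i^n$ and the earlier to $\pi_i$. Do the same with the right endpoints.

This turns $\sigma^n$ into a disjoint tuple from $\bx'$ to $\by$, and turns each
$\pi_i|_{[w,y_i]}$ into a path from $(w,\pi_i(w))$ to $(y_i',1)$. As in \eqref{E:modular},
the total length across $\cB^n$ is unchanged. Letting $n\to\infty$ gives
\begin{equation}\label{E:swap}
\sum_i\big(|\pi_i|_w-P_w(\pi_i,y_i')\big)\le\cS(\bx',\by)-\cS(\bx',\by').
\end{equation}
We also have
\begin{equation}\label{E:busemann}
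\liminf_{w\to-\infty}P_w(\pi_i,y_i)-P_w(\pi_i,y_i')\ge\cS(x_i,y_i)-\cS(x_i,y_i').
\end{equation}
If $x_i=0$, this follows by extending a path along $\cB_1=\cS(0,\cdot)$. If $x_i>0$, take
$x\in(0,x_i)$ and note that $-\sqrt{\pi_i(w)/(2x)}<w$ eventually. Then apply the
quadrangle inequality and (I7), and let $x\uparrow x_i$. Combining \eqref{E:swap} with
\eqref{E:busemann} and letting $\ep\to0$, we get
\[
\sum_i\|\pi_i\|_\cB\le\cS(\bx,\by)+\Delta(\bx,\by').
\]

\textbf{Step 3: removing the error.}
Take $y_i'=(i-k-1)K$ with $K$ large, and let $\gamma_i$ be an $\cL$-geodesic from
$(x_i,0)$ to $(y_i',1)$. By \eqref{E:shape}, the distance $d$ from $\gamma_i(r)$ to its
chord satisfies $d^2/r\le C(K+d)^{1/2}$. So $d\le CK^{1/4}\sqrt r$. At time $r$ the chords
are at least $Kr$ apart. Hence the geodesics are disjoint on $[1/K,1]$, and the points
$\gamma_i(1/K)$ stay bounded as $K\to\infty$. Apply the limit of \eqref{E:cost} on
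$[0,1/K]$, and use the geodesics on $[1/K,1]$. By \eqref{E:mc},
$\Delta(\bx,\by')\le CK^{-1/4}$. Letting $K\to\infty$ gives
$\cB[\bx\to\by]\le\cS(\bx,\by)$.
\end{proof}

\end{document}
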